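\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nearly-circular relativistic Kepler orbits via the virial identity]{Nearly-circular periodic solutions of perturbed relativistic Kepler problems: a short proof via the virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The paper gives a short, finite-dimensional proof of the theorems of Boscaggin, Feltrin and Papini on the periodic solutions of a perturbed relativistic Kepler problem which bifurcate from circular motions. Along every unperturbed solution, the scalar product of position and momentum solves an oscillator equation. This single equation yields non-degeneracy in the plane and in space, at fixed period and at fixed energy. The periodic solutions are then obtained from the implicit function theorem in Euclidean space, as critical points of a function on $O(2)$ or $SO(3)$.
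\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

This paper is concerned with the equation
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)
=-\alpha\frac{x}{|x|^{3}}+\eps\,\nabla_{x}U(t,x),
\qquad x\in\R^d\setminus\{0\},
\end{equation}
where $d\in\{2,3\}$, $m,c,\alpha>0$ and $\eps\in\R$ is small. For $\eps=0$ it describes a relativistic particle in an attractive Coulomb field, and it has circular solutions (those with $|x|$ constant) of every minimal period. The question is whether periodic solutions persist near them when $\eps\neq0$.

In classical mechanics, bifurcation from circular solutions was studied variationally in \cite{AmCo} for fixed period and in \cite{AmBe} for fixed energy. For \eqref{eq-main}, a planar result under a symmetry assumption on $U$ was given in \cite{Ga}, and the general case was settled by Boscaggin, Feltrin and Papini \cite{BFP25}. Bifurcation from non-circular solutions is treated in \cite{BDF21,BDF23} for $d=2$ and in \cite{BFP26} for $d=3$; for non-perturbative results at fixed energy, see \cite{BFP26b}.

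Our aim is to give a simpler proof of the two main theorems of \cite{BFP25}, which we now state.

\subsection{The fixed-period problem}

The first result is \cite[Theorem~1.1]{BFP25}.

\begin{theorem}\label{th-period}
Let $U\colon\R\times(\R^d\setminus\{0\})\to\R$ be $T$-periodic in $t$, with $U$, $\nabla_xU$ and $D_x^2U$ continuous. Let $k\geq1$ be an integer such that
\begin{equation}\label{eq-nonres}
T\neq T^*_{k,j}:=\frac{2\pi\alpha jk^{3}}{mc^{3}(k^{2}-j^{2})^{3/2}},
\qquad j=1,\ldots,k-1
\end{equation}
(no condition if $k=1$), and let $x^*$ be a circular solution of the unperturbed problem with minimal period $T/k$. Given $\eta>0$, there is $\eps^*>0$ such that, for $|\eps|<\eps^*$, equation \eqref{eq-main} has four distinct $T$-periodic solutions $x_1,\ldots,x_4$, located as follows.
\begin{itemize}
\item If $d=2$, there are $\theta_i\in[0,T/k)$ such that, for all $t\in\R$,
\[
|x_i(t)-x^*(t-\theta_i)|<\eta\quad(i=1,2),
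\qquad
|x_i(t)-x^*(-t-\theta_i)|<\eta\quad(i=3,4).
\]
\item If $d=3$, there are $M_i\in SO(3)$ such that, for all $t\in\R$,
\[
|x_i(t)-M_ix^*(t)|<\eta\quad(i=1,\ldots,4).
\]
\end{itemize}
\end{theorem}

\subsection{The fixed-energy problem}

When $U$ does not depend on time, the energy
\[
\mathcal{E}_\eps(x)=\frac{mc^2}{\sqrt{1-|\dot x|^2/c^2}}-\frac{\alpha}{|x|}-\eps\,U(x)
\]
is conserved, and it can be prescribed in place of the period. The second result is \cite[Theorem~1.2]{BFP25}. It is stated there for $U$ of class $\mathcal{C}^\infty$; our proof needs only two derivatives.

\begin{theorem}\label{th-energy}
Let $U\in\mathcal{C}^2(\R^d\setminus\{0\})$ and $h\in(0,mc^2)$. Let $x^*$ be a circular solution of the unperturbed problem with energy $h$, and let $\tau$ be its minimal period. Given $\eta>0$, there is $\eps^*>0$ such that, for $|\eps|<\eps^*$, equation \eqref{eq-main} has a periodic solution $x$ with $\mathcal{E}_\eps(x)=h$ and with a period $\sigma$ satisfying $|\sigma-\tau|<\eta$, located as follows.
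\begin{itemize}
\item If $d=2$, then $|x(t)-x^*(t)|<\eta$ for all $t\in[0,\tau+\eta]$.
\item If $d=3$, there is $M\in SO(3)$ such that $|x(t)-Mx^*(t)|<\eta$ for all $t\in[0,\tau+\eta]$.
\end{itemize}
\end{theorem}

\subsection{Comments about the proof and plan of the paper}

In \cite{BFP25}, Theorem~\ref{th-period} is deduced from the abstract theorem of \cite{ACE}, applied to a truncated Hamiltonian action on the Sobolev space $H^{1/2}$, while Theorem~\ref{th-energy} is deduced from Weinstein's theory of periodic manifolds \cite{We73,We78}. Each tool has its own non-degeneracy condition. These are checked by passing to symplectic polar or spherical coordinates and finding the Jordan forms and invariant subspaces of $4\times4$ and $6\times6$ monodromy matrices. We simplify both parts of this argument.

First, we linearize one scalar equation instead of the whole system. In suitable units, the product $q=\langle x,p\rangle$ of position and momentum satisfies, along every unperturbed solution,
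\[
\ddot q+\frac{q}{(\gamma|x|)^{3}}=0,
\]
where $\gamma$ is the Lorentz factor. The circular solutions are those with $q\equiv0$, so the linearization along them is a harmonic oscillator which can be read off at once. Condition \eqref{eq-nonres} says that this oscillator is non-resonant. A periodic variation is then tangent to the family of all circular solutions, and within that family fixing the period is the same as fixing the energy. This covers both problems in both dimensions (Lemma~\ref{lem-nondeg}).

Second, we work with initial data instead of loops. A single finite-dimensional statement, Proposition~\ref{prop-abstract}, proved in full below, replaces both abstract theorems, and no function space or truncation is needed. Apart from calculus and the basic theory of ordinary differential equations, the only result we quote is the classical Lusternik--Schnirelman theorem for $\R P^3$. As in \cite{BFP25}, it supplies the number four in the spatial case of Theorem~\ref{th-period}.

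The ingredients have classical sources. The formula for $\dot q$ is the one behind the relativistic virial theorem \cite[\S34]{LaLi}, and the equation above is the analogue of the well-known identity $\ddot q+q/|x|^3=0$ of the Newtonian Kepler problem. Proposition~\ref{prop-abstract} is an elementary form of the reduction method of Moser and Weinstein \cite{Mo70,Mo78,We73,We78}, to whom its idea is due. Handling both problems with one abstract result, by letting the period vary in the action, is also the approach of \cite{BFP26}, in the $H^{1/2}$ setting. Our contribution is the proof of non-degeneracy through $q$ and the resulting short route to the two theorems.

Section~\ref{sec-2} computes the differential of the action and describes the circular solutions. Theorem~\ref{th-period} is proved in Section~\ref{sec-3} and Theorem~\ref{th-energy} in Section~\ref{sec-4}.

\section{Preliminaries}\label{sec-2}

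We measure lengths, times and energies (including $U$) in the units $\alpha/(mc^2)$, $\alpha/(mc^3)$ and $mc^2$, respectively. This reduces both theorems to the case
\[
m=c=\alpha=1,
\]
which we assume from now on.

\subsection{The Hamiltonian formulation and the action}

Set
\[
p=\frac{\dot x}{\sqrt{1-|\dot x|^2}},\qquad r=|x|,\qquad \gamma=\sqrt{1+|p|^2}.
\]
Then \eqref{eq-main} is equivalent to the Hamiltonian system
\begin{equation}\label{eq-hs}
\dot x=\frac{p}{\gamma},\qquad \dot p=-\frac{x}{r^3}+\eps\,\nabla_xU(t,x),
\end{equation}
whose Hamiltonian $\cH_\eps=\gamma-1/r-\eps U$ is the energy. We write
\[
\varphi^t_\eps(z)=(X_t,P_t)
\]
for the solution which equals $z=(x,p)$ at time $0$. It is of class $\mathcal{C}^1$ in $(\eps,z,t)$ on its open domain, and it is smooth in $(z,t)$ for $\eps=0$. By the variational equation, its derivatives with respect to $z$ and $t$ commute. We define
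\[
W_\eps(z,\sigma)=\int_0^\sigma\Bigl(\langle P_t,\dot X_t\rangle-\cH_\eps(t,X_t,P_t)\Bigr)\,\dd t-\langle p,X_\sigma-x\rangle .
\]
Since $\dot X_t$ is a smooth function of $P_t$, the function $W_\eps$ has the same regularity as $\varphi^\sigma_\eps$. The usual first variation formula takes the following form.

\begin{lemma}\label{lem-action}
With differentials taken with respect to $(z,\sigma)$,
\[
\dd W_\eps=\langle P_\sigma-p,\dd X_\sigma\rangle+\langle x-X_\sigma,\dd p\rangle-\cH_\eps(\sigma,X_\sigma,P_\sigma)\,\dd\sigma .
\]
\end{lemma}

\begin{proof}
Let $\delta$ denote a derivative with respect to $z$. By Hamilton's equations,
\[
\delta\bigl(\cH_\eps(t,X_t,P_t)\bigr)=\langle\dot X_t,\delta P_t\rangle-\langle\dot P_t,\delta X_t\rangle,
\]
so applying $\delta$ to the integrand gives $\frac{\dd}{\dd t}\langle P_t,\delta X_t\rangle$. As $\dd X_\sigma=\dd_zX_\sigma+\dot X_\sigma\,\dd\sigma$, the differential of the integral is $\langle P_\sigma,\dd X_\sigma\rangle-\langle p,\dd x\rangle-\cH_\eps\,\dd\sigma$. It remains to subtract $\dd\langle p,X_\sigma-x\rangle$.
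\end{proof}

\subsection{The virial identity and the manifold of circular solutions}\label{sec-2.2}

Let $\eps=0$ and $q=\langle x,p\rangle$. From \eqref{eq-hs} and $|p|^2=\gamma^2-1$ we get
\begin{equation}\label{eq-first}
\dot r=\frac{q}{\gamma r},\qquad
\dot\gamma=-\frac{q}{\gamma r^3},\qquad
\dot q=\frac{|p|^2}{\gamma}-\frac1r=\cH_0-\frac1\gamma .
\end{equation}
Since $\cH_0$ is conserved, $\ddot q=\dot\gamma/\gamma^2$, that is,
\begin{equation}\label{eq-virial}
\ddot q+\frac{q}{(\gamma r)^3}=0 .
\end{equation}
We regard the pair $(q,\dot q)$ as a function on phase space and set
\[
Q=\Bigl(q,\ \cH_0-\frac1\gamma\Bigr),\qquad
\Gamma=Q^{-1}(0),\qquad
\cM_h=\Gamma\cap\cH_0^{-1}(h).
\]
By \eqref{eq-first}, a solution is circular if and only if $q\equiv0$. By \eqref{eq-virial}, this happens if and only if $q(0)=\dot q(0)=0$. Thus $\Gamma$ is the set of initial data of the circular solutions.

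\begin{lemma}\label{lem-circular}
The set $\cM_h$ is non-empty exactly when $0<h<1$, and then
\begin{equation}\label{eq-Mh}
\cM_h=\biggl\{\Bigl(\frac{h}{1-h^2}\,e_1,\ \frac{\sqrt{1-h^2}}{h}\,e_2\Bigr)\colon e_1,e_2\in\R^d\text{ orthonormal}\biggr\}.
\end{equation}
The solutions starting on $\cM_h$ are uniform rotations, with $\gamma r=(1-h^2)^{-1}$ and minimal period
\begin{equation}\label{eq-tau}
\tau(h)=\frac{2\pi h}{(1-h^2)^{3/2}} .
\end{equation}
Moreover, $\Gamma$ and $\cM_h$ are smooth submanifolds of $\R^{2d}$ and, for $a\in\cM_h$,
\begin{equation}\label{eq-tangent}
T_a\Gamma=\ker DQ(a),\qquad T_a\cM_h=T_a\Gamma\cap\ker\dd\cH_0(a).
\end{equation}
\end{lemma}

\begin{proof}
The equations of $\cM_h$ are $q=0$, $\gamma=1/h$ and $1/r=1/h-h$. They force $0<h<1$, and they give \eqref{eq-Mh} and the value of $\gamma r$. Along a solution in $\cM_h$ both $\gamma$ and $r$ are constant, so \eqref{eq-hs} becomes $\ddot x=-\omega^2x$ with $\omega^2=1/(\gamma r^3)=(1-h^2)^3/h^2$. Hence
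\begin{equation}\label{eq-rotation}
x(t)=r\bigl(\cos(\omega t)\,e_1+\sin(\omega t)\,e_2\bigr),
\end{equation}
and \eqref{eq-tau} follows.

At a point $(x,p)\in\Gamma$, the derivatives of $Q$ in the directions $(0,x)$ and $(x,0)$ are $(r^2,0)$ and $(0,1/r)$, so $0$ is a regular value of $Q$. Varying $h$ in \eqref{eq-Mh} with $e_1,e_2$ fixed shows that $\cH_0|_\Gamma$ has no critical points. This proves the last assertion.
\end{proof}

By \eqref{eq-tau}, the function $\tau$ maps $(0,1)$ onto $(0,+\infty)$ with $\tau'>0$. So $\cM_h$ also parametrizes the circular solutions of minimal period $\tau(h)$. If $x^*$ is any one of them, \eqref{eq-Mh} and \eqref{eq-rotation} give the following description.
\begin{itemize}
\item For $d=2$, the manifold $\cM_h\cong O(2)$ consists of two circles. They correspond to the solutions $x^*(t-\theta)$ and $x^*(-t-\theta)$ respectively, with $\theta\in[0,\tau(h))$.
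\item For $d=3$, the group $SO(3)$ acts freely and transitively on orthonormal pairs. So $\cM_h$ is diffeomorphic to $SO(3)\cong\R P^3$, and it corresponds to the solutions $Mx^*(t)$ with $M\in SO(3)$.
\end{itemize}

\section{The fixed-period problem}\label{sec-3}

In Section~\ref{sec-3.1} we prove the abstract result and reduce Theorem~\ref{th-period} to a non-degeneracy condition. That condition is verified in Section~\ref{sec-3.2}.

\subsection{A finite-dimensional bifurcation result and the proof of Theorem~\ref{th-period}}\label{sec-3.1}

The next statement finds zeros of a map as critical points of a function on a compact manifold.

\begin{proposition}\label{prop-abstract}
Let $N\subset\R^n$ be a compact smooth submanifold without boundary and let $\Omega$ be an open neighborhood of $N$. For small $|\eps|$, let $F_\eps,G_\eps\colon\Omega\to\R^n$ and $S_\eps\colon\Omega\to\R$ be of class $\mathcal{C}^1$ jointly in $\eps$ and the point, and smooth for $\eps=0$. Assume that:
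\begin{itemize}
\item[$(i)$] $\dd S_\eps=\langle F_\eps,\dd G_\eps\rangle$ on $\Omega$;
\item[$(ii)$] $F_0(a)=0$ and $G_0(a)=a$, for every $a\in N$;
\item[$(iii)$] $\ker DF_0(a)\subset T_aN$, for every $a\in N$.
\end{itemize}
Then, for small $|\eps|$, there are $\mathcal{C}^1$ embeddings $\iota_\eps\colon N\to\Omega$, converging uniformly to the inclusion as $\eps\to0$, such that $F_\eps(\iota_\eps(a))=0$ at every critical point $a$ of $S_\eps\circ\iota_\eps$.
\end{proposition}

\begin{proof}
Let $a\in N$. Differentiating $(i)$ and using $F_0(a)=0$, we find
\[
\langle DF_0(a)v,DG_0(a)u\rangle=D^2S_0(a)[u,v]=\langle DF_0(a)u,DG_0(a)v\rangle,
\qquad u,v\in\R^n.
\]
If $u\in T_aN$, then $DF_0(a)u=0$ and $DG_0(a)u=u$ by $(ii)$, so $\langle DF_0(a)v,u\rangle=0$. Thus the range of $DF_0(a)$ is orthogonal to $T_aN$.

Let $\Pi_a$ be the orthogonal projection onto $T_aN$, and consider the equation
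\begin{equation}\label{eq-ift}
\Pi_aw+(\mathrm{Id}-\Pi_a)F_\eps(a+w)=0,\qquad w\in\R^n .
\end{equation}
It holds at $\eps=0$, $w=0$, where the derivative of its left-hand side with respect to $w$ is $\Pi_a+DF_0(a)$. The two summands have orthogonal ranges, so a vector in the kernel of the sum is annihilated by both, and it is zero by $(iii)$. By the implicit function theorem and the compactness of $N$, for small $|\eps|$ equation \eqref{eq-ift} has a unique small solution $w_\eps(a)$, which is of class $\mathcal{C}^1$ in $(\eps,a)$ and satisfies $w_0=0$.

Set $\iota_\eps(a)=a+w_\eps(a)$. As $\eps\to0$, both $\iota_\eps$ and $G_\eps\circ\iota_\eps$ tend to the inclusion in $\mathcal{C}^1(N,\R^n)$. Hence, for small $|\eps|$, the map $\iota_\eps$ is an embedding and
\[
\langle u,D(G_\eps\circ\iota_\eps)(a)u\rangle\geq\tfrac12|u|^2,
\qquad a\in N,\ u\in T_aN .
\]
The two terms in \eqref{eq-ift} are orthogonal, so both vanish. Therefore the vector $u=F_\eps(\iota_\eps(a))$ belongs to $T_aN$. If $a$ is a critical point of $S_\eps\circ\iota_\eps$, then $(i)$ gives
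\[
0=\dd(S_\eps\circ\iota_\eps)(a)u=\langle u,D(G_\eps\circ\iota_\eps)(a)u\rangle\geq\tfrac12|u|^2,
\]
and so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-period}]
Let $h\in(0,1)$ be defined by $T=k\tau(h)$. By \eqref{eq-tau} we have $T^*_{k,j}=k\tau(j/k)$, so hypothesis \eqref{eq-nonres} says exactly that $kh\notin\Z$.

We apply Proposition~\ref{prop-abstract} to $N=\cM_h\subset\R^{2d}$ and
\[
F_\eps(z)=(P_T-p,\ x-X_T),\qquad G_\eps(z)=(X_T,\ p),\qquad S_\eps(z)=W_\eps(z,T).
\]
As $N$ is compact, these maps are defined on a fixed neighborhood of $N$ for small $|\eps|$. The zeros of $F_\eps$ are initial data of $T$-periodic solutions. Condition $(i)$ is Lemma~\ref{lem-action} with $\sigma=T$ fixed, and $(ii)$ holds because $\varphi_0^T$ is the identity on $\cM_h$. Condition $(iii)$ requires that $D\varphi_0^T(a)v=v$ imply $v\in T_a\cM_h$, which is the case $s=0$ of Lemma~\ref{lem-nondeg} below.

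If $d=2$, the function $S_\eps\circ\iota_\eps$ has at least two critical points on each of the two circles forming $\cM_h$, a maximum and a minimum. If $d=3$, it has at least four critical points, by the Lusternik--Schnirelman theorem: \emph{every $\mathcal{C}^1$ function on $\R P^3$ has at least four critical points} (equivalently, every even $\mathcal{C}^1$ function on $\mathbb{S}^3$ has at least four antipodal pairs of critical points; see \cite[Chapter~8]{Ra}).

In either case we obtain distinct points $a_1,\ldots,a_4\in\cM_h$, and hence four distinct $T$-periodic solutions $\varphi^t_\eps(\iota_\eps(a_i))$. By continuous dependence and compactness,
\[
\sup_{a\in\cM_h}\ \sup_{t\in[0,T]}\bigl|\varphi^t_\eps(\iota_\eps(a))-\varphi_0^t(a)\bigr|<\eta
\]
for small $|\eps|$. For $a=a_i$ the bound extends to all $t\in\R$ by periodicity. The description of $\cM_h$ at the end of Section~\ref{sec-2.2} turns it into the stated estimates.
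\end{proof}

\subsection{Non-degeneracy}\label{sec-3.2}

Let $V=(p/\gamma,-x/r^3)$ be the unperturbed vector field, which never vanishes. In the next lemma we allow a variation $s$ of the period, so that it applies to the fixed-energy problem as well.

\begin{lemma}\label{lem-nondeg}
Let $h\in(0,1)$, let $k\geq1$ be an integer with $kh\notin\Z$, and set $T=k\tau(h)$. Suppose that $a\in\cM_h$ and $(v,s)\in\R^{2d}\times\R$ satisfy
\begin{equation}\label{eq-kernel}
D\varphi_0^T(a)v-v+s\,V(a)=0 .
\end{equation}
If one of the numbers $s$ and $\dd\cH_0(a)v$ is zero, then both are zero and $v\in T_a\cM_h$.
\end{lemma}

\begin{proof}
Let $y(t)=\dd(q\circ\varphi_0^t)(a)v$. We differentiate \eqref{eq-virial} with respect to the initial datum, at $a$ and in the direction $v$. Along the orbit of $a$ we have $q=0$ and $\gamma r=(1-h^2)^{-1}$, so
\[
\ddot y+\nu^2y=0,\qquad \nu=(1-h^2)^{3/2}.
\]
Next, $(y(t),\dot y(t))=D(Q\circ\varphi_0^t)(a)v$, and $DQ(a)V(a)=0$ because $Q$ vanishes along the orbit of $a$. Applying $DQ(a)$ to \eqref{eq-kernel}, and recalling that $\varphi_0^T(a)=a$, we thus obtain
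\[
(y(T),\dot y(T))=(y(0),\dot y(0)).
\]
By \eqref{eq-tau}, $\nu T=2\pi kh\notin2\pi\Z$. Hence $y\equiv0$, so $DQ(a)v=0$, that is, $v\in T_a\Gamma$.

We may therefore differentiate in the direction $v$ the identity
\[
\varphi_0^{\,k\tau(\cH_0(z))}(z)=z,\qquad z\in\Gamma .
\]
This gives $D\varphi_0^T(a)v-v+k\tau'(h)\bigl(\dd\cH_0(a)v\bigr)V(a)=0$, and comparison with \eqref{eq-kernel} yields
\[
s=k\tau'(h)\,\dd\cH_0(a)v .
\]
Since $\tau'(h)>0$, the numbers $s$ and $\dd\cH_0(a)v$ vanish together. When they do, $v\in T_a\cM_h$ by \eqref{eq-tangent}.
\end{proof}

\section{The fixed-energy problem}\label{sec-4}

We now repeat the argument of Section~\ref{sec-3.1}, with the period as an additional unknown and the energy constraint as an additional equation.

\begin{proof}[Proof of Theorem~\ref{th-energy}]
Here $h\in(0,1)$ and $\tau=\tau(h)$. Let $\cM$ be the connected component of $\cM_h$ which contains the initial datum of $x^*$. We apply Proposition~\ref{prop-abstract} to $N=\cM\times\{\tau\}\subset\R^{2d+1}$ and
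\begin{gather*}
F_\eps(z,\sigma)=\bigl(P_\sigma-p,\ x-X_\sigma,\ h-\cH_\eps(z)\bigr),\\
G_\eps(z,\sigma)=(X_\sigma,\ p,\ \sigma),\qquad
S_\eps(z,\sigma)=W_\eps(z,\sigma)+h\sigma,
\end{gather*}
on a small neighborhood of $N$ where $\sigma>0$. Condition $(i)$ follows from Lemma~\ref{lem-action} and the conservation of $\cH_\eps$, and $(ii)$ holds because $\varphi_0^\tau(a)=a$ and $\cH_0(a)=h$ for $a\in\cM$. A vector $(v,s)$ in the kernel of $DF_0(a,\tau)$ satisfies \eqref{eq-kernel} with $T=\tau$, together with $\dd\cH_0(a)v=0$. Since $h\notin\Z$, Lemma~\ref{lem-nondeg} with $k=1$ gives $s=0$ and $v\in T_a\cM$, which is $(iii)$.

Let $(a,\tau)$ be a minimum point of $S_\eps\circ\iota_\eps$ and set $(z,\sigma)=\iota_\eps(a,\tau)$. Then $F_\eps(z,\sigma)=0$, so $\varphi_\eps^t(z)=(x(t),p(t))$ is a $\sigma$-periodic solution with energy $h$. As $\iota_\eps$ converges uniformly to the inclusion, continuous dependence and compactness give, for small $|\eps|$,
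\[
|\sigma-\tau|<\eta
\qquad\text{and}\qquad
|\varphi_\eps^t(z)-\varphi_0^t(a)|<\eta\quad\text{for all }t\in[0,2\tau+\eta].
\]
If $d=3$, the position component of $\varphi_0^t(a)$ is $Mx^*(t)$ for some $M\in SO(3)$, and $x$ is the required solution. If $d=2$, it is $x^*(t-\theta)$ for some $\theta\in[0,\tau)$, and the required solution is the time-translate $x(\cdot+\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmBe}
A.~Ambrosetti, U.~Bessi, Multiple closed orbits for perturbed Keplerian problems, J. Differential Equations 96 (1992) 283--294.

\bibitem{AmCo}
A.~Ambrosetti, V.~Coti~Zelati, Perturbation of Hamiltonian systems with Keplerian potentials, Math. Z. 201 (1989) 227--242.

\bibitem{ACE}
A.~Ambrosetti, V.~Coti~Zelati, I.~Ekeland, Symmetry breaking in Hamiltonian systems, J. Differential Equations 67 (1987) 165--184.

\bibitem{BDF21}
A.~Boscaggin, W.~Dambrosio, G.~Feltrin, Periodic solutions to a perturbed relativistic Kepler problem, SIAM J. Math. Anal. 53 (2021) 5813--5834.

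\bibitem{BDF23}
A.~Boscaggin, W.~Dambrosio, G.~Feltrin, Prescribed energy periodic solutions of Kepler problems with relativistic corrections, arXiv:2303.00336.

\bibitem{BFP25}
A.~Boscaggin, G.~Feltrin, D.~Papini, Nearly-circular periodic solutions of perturbed relativistic Kepler problems: the fixed-period and the fixed-energy problems, Calc. Var. Partial Differential Equations 64 (2025), Paper No.~64; arXiv:2405.11189.

\bibitem{BFP26}
A.~Boscaggin, G.~Feltrin, D.~Papini, Bifurcation from periodic solutions of central force problems in the three-dimensional space, J. Differential Equations 470 (2026), Paper No.~114423.

\bibitem{BFP26b}
A.~Boscaggin, G.~Feltrin, D.~Papini, Periodic orbits with prescribed negative energy for relativistic Keplerian problems, arXiv:2607.00478.

\bibitem{Ga}
A.~C.~Gallo, Periodic solutions of perturbed central Hamiltonian systems, NoDEA Nonlinear Differential Equations Appl. 26 (2019), Paper No.~34.

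\bibitem{LaLi}
L.~D.~Landau, E.~M.~Lifshitz, The Classical Theory of Fields, 4th ed., Pergamon Press, Oxford, 1975.

\bibitem{Mo70}
J.~Moser, Regularization of Kepler's problem and the averaging method on a manifold, Comm. Pure Appl. Math. 23 (1970) 609--636.

\bibitem{Mo78}
J.~Moser, A fixed point theorem in symplectic geometry, Acta Math. 141 (1978) 17--34.

\bibitem{Ra}
P.~H.~Rabinowitz, Minimax Methods in Critical Point Theory with Applications to Differential Equations, CBMS Regional Conference Series in Mathematics 65, American Mathematical Society, Providence, RI, 1986.

\bibitem{We73}
A.~Weinstein, Normal modes for nonlinear Hamiltonian systems, Invent. Math. 20 (1973) 47--57.

\bibitem{We78}
A.~Weinstein, Bifurcations and Hamilton's principle, Math. Z. 159 (1978) 235--248.

\end{thebibliography}

\end{document}
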